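\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{BINDING ENERGY AND FREQUENCY OF THE QUANTUM VIBRONIC SOLITON WITH LONG RANGE INTERACTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takeno's vibron chain with Kac-Baker coupling and acoustical phonons is studied in its rotating wave form. No coherent state or continuum approximation is made, and all the phonon memory is kept. Whenever the static phonon attraction exceeds the anharmonic repulsion, any number of vibrons is proved to form an exponentially localized cluster. This holds at every coupling strength and every interaction range, with an explicit lower bound on the dissociation energy. At weak coupling the exact leading terms of the binding energy and of the frequency shift are found for a moving $N$-vibron soliton.
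\end{abstract}

\noindent
Davydov proposed that vibrational energy can travel along a molecular chain as a soliton, held together by the lattice deformation which it produces.\cite{dav} In Takeno's version of the theory\cite{tak} the vibrons are anharmonic oscillators,
\[
\hat H_{vib}=\sum_n\Big(\frac{\hat p_n^2}{2\mu}+\frac{\mu\Omega_0^2}{2}\hat q_n^2+\frac{\mu B}{4}\hat q_n^4\Big)-\frac12\sum_{m\ne n}J_{mn}\hat q_m\hat q_n .
\]
We take the Kac-Baker coupling\cite{kb} $J_{mn}=\frac J2(1-r)r^{|m-n|-1}$, with $J>0$ and $0\le r<1$. The phonons and their interaction with the vibrons are given by
\[
\hat H_{ac}+\hat H_{int}=\sum_n\Big(\frac{\hat P_n^2}{2M}+\frac K2(\hat u_{n+1}-\hat u_n)^2+\frac\lambda2\hat q_n^2(\hat u_{n+1}-\hat u_{n-1})\Big).
\]
Grecu, C\^arstea and Vi\c sinescu\cite{gcv} found for this system a localized mode and an approximate frequency. They used coherent states, dropped the memory terms, made the rotating wave and continuum approximations, and averaged an equation which their profile does not solve. The later multiple scales studies\cite{gv} are also formal and classical. Here we keep only the rotating wave approximation, made in the hamiltonian, and treat the resulting quantum problem rigorously. The existence of the localized mode is expressed by (\ref{gap}) and (\ref{loc}) below, and its energy and frequency by (\ref{main}) and (\ref{freq}).

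Bound states of several quanta are known in lattices without phonons,\cite{seg} and in the Bose gas with contact attraction,\cite{mcg} where they are the quantum solitons of the nonlinear Schr\"odinger equation.\cite{lh} With acoustical phonons they have been studied by approximate dressing methods.\cite{pou} The rigorous binding results known to us for particles in a quantized scalar field concern strong coupling,\cite{ms} and absence of binding has been proved at strong repulsion.\cite{flst} A static pair potential has been derived in the limit of an infinitely fast field.\cite{cm} In what follows the sound velocity stays finite, so that retardation contributes at leading order.

We set $\hbar$ and the lattice constant equal to one, write $\hat q_n=(b_n+b_n^\dagger)/\sqrt{2\mu\Omega_0}$, and keep the terms which conserve the number $N$ of vibrons. The parameters are
\[
t=\frac{J}{2\mu\Omega_0},\qquad U=\frac{3B}{4\mu\Omega_0^2},\qquad \kappa=\frac{\lambda^2}{\mu^2\Omega_0^2K},\qquad c=\sqrt{\frac KM},\qquad\tilde\Omega=\Omega_0+U-t .
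\]
After a change of phase of the phonon operators the hamiltonian is $N\tilde\Omega+H_N$, where
\begin{equation}\label{ham}
H_N=\sum_{i=1}^N\eps(p_i)+U\hat\delta+H_f+A+A^\dagger ,
\end{equation}
\[
\hat\delta=\sum_{i<j}\delta_{x_ix_j},\qquad H_f=\int_q\nu(q)\,a_q^\dagger a_q,\qquad A=\sum_i\int_q g(q)\,e^{iqx_i}a_q .
\]
Here $x_i\in\mathbb Z$ and $p_i$ are the positions and wave numbers of the vibrons, $\int_q=\int_{-\pi}^{\pi}dq/2\pi$, $[a_q,a^\dagger_{q'}]=2\pi\delta(q-q')$, and
\[
\nu(q)=2c\,|\sin(q/2)|,\qquad g(q)^2=\frac\kappa2\,\nu(q)\cos^2(q/2).
\]
The hopping amplitudes are $t_m=\frac t2(1-r)r^{|m|-1}$, $m\neq0$, so that
\begin{equation}\label{disp}
\eps(k)=\sum_mt_m(1-\cos km)=\frac{t(1+r)(1-\cos k)}{1-2r\cos k+r^2}\le D(1-\cos k),
\end{equation}
with $D=\eps''(0)=t(1+r)/(1-r)^2$. We denote by $E_N$ the bottom of the spectrum of $H_N$, and by $E_N(P)$ the bottom at total wave number $P$ (mod $2\pi$). The existence of a ground state vector is never assumed.

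We begin with arbitrary coupling, and eliminate the phonons by Feynman's formula.\cite{fey} Treat the vibrons as distinguishable, and let $H^\Lambda$ be $H_N$ restricted to a finite set $\Lambda\subset\mathbb Z^N$ of positions. Let $|0\ra$ be the phonon vacuum, and let $\mathbb E_x$ be the average over independent random walks $x_i(s)$ with jump rates $t_m$. Then
\begin{equation}\label{fk}
Z(T):=\sum_{x\in\Lambda}\la x,0|e^{-TH^\Lambda}|x,0\ra=\sum_{x\in\Lambda}\mathbb E_x\big[e^S;\ x(\cdot)\text{ stays in }\Lambda,\ x(T)=x\big],
\end{equation}
\[
S=\frac12\sum_{i,j}\int_0^T\!\!\int_0^TW\big(x_i(s)-x_j(s'),s-s'\big)\,ds\,ds'-U\int_0^T\hat\delta(x(s))\,ds .
\]
The memory kernel is $W(x,\tau)=\int_qg^2e^{-\nu|\tau|}\cos qx$, and it obeys $|W(x,\tau)|\le W(0,\tau)$. Its time integral defines the static potential
\[
V(x)=U\delta_{x0}-\int_{\mathbb R}W(x,\tau)\,d\tau=U\delta_{x0}-\frac\kappa4\,(2\delta_{x0}+\delta_{x,1}+\delta_{x,-1}).
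\]
We put $G_0=-\sum_xV(x)=\kappa-U$.

The quantity $-T^{-1}\log Z(T)$ tends to $\inf\operatorname{spec}H^\Lambda$. Indeed, with $\xi=\sum_x|x,0\ra$,
\[
|\Lambda|^{-1}\la\xi,e^{-TH^\Lambda}\xi\ra\le Z(T)\le|\Lambda|\,e^{-T\inf\operatorname{spec}H^\Lambda}.
\]
In the Schr\"odinger representation the semigroup preserves positivity, and the vectors bounded by a multiple of $\xi>0$ are dense. Hence both sides have the same exponential rate. For a cube $\Lambda$ the vector $\xi$ is symmetric, which shows that $E_N$ is also the bosonic ground state energy. The argument is unchanged if an external potential is added.

From now on we replace $W(x,\tau)$ in $S$ by $\sum_mW(x,\tau+mT)$. Since $W(0,\cdot)$ is integrable, this changes $S$ by $o(T)$ uniformly in the paths, and the limit is not affected. The weight of a closed path is then invariant under cyclic shifts of time.

The basic inequality is the following. Divide the vibrons into groups of sizes $N_a$. For each group let $\Gamma_a$ be a density matrix for $H_{N_a}$, of finite energy, whose vibron density $n_a(x)$ has a finite support $\Lambda_a$. Then
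\begin{equation}\label{dec}
E_N\le\sum_a\operatorname{Tr}(\Gamma_aH_{N_a})+\sum_{a<b}\la n_a,V*n_b\ra .
\end{equation}

To prove it, consider the group $a$ alone in $\Lambda_a^{N_a}$, in an external potential $\sum_iw(x_i)$, and set
\[
F_{a,T}(w)=-T^{-1}\log Z_a(T,w)-\la w,n_a\ra .
\]
These functions are Lipschitz in $w$, uniformly in $T$. By the variational principle their limit is at most $\operatorname{Tr}(\Gamma_aH_{N_a})$. Adding a constant to $w$ does not change them, so we may take $\min w=0$. The path which stays at a zero of $w$ gives $F_{a,T}(w)\le C-\la w,n_a\ra$. Therefore $F_{a,T}$ has a maximum point $w_a$ which remains bounded as $T\to\infty$, and
\[
\limsup_{T\to\infty} F_{a,T}(w_a)\le\operatorname{Tr}(\Gamma_aH_{N_a}).
\]
Let $Q_a$ be the normalized path measure of $Z_a(T,w_a)$. The gradient of $F_{a,T}$ vanishes at $w_a$, so the time averaged density under $Q_a$ is $n_a$. By cyclic invariance the density is $n_a$ at every time.

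For the whole system in $\prod_a\Lambda_a^{N_a}$ we have
\[
Z(T)=\prod_aZ_a(T,w_a)\;\mathbb E_{\otimes Q_a}\exp\Big(S_{cross}+\sum_a\sum_{i\in a}\int_0^Tw_a(x_i(s))\,ds\Big),
\]
where $S_{cross}$ collects the terms of $S$ linking different groups. The groups are independent and stationary under $\otimes Q_a$, so the mean of $S_{cross}$ is exactly $-T\sum_{a<b}\la n_a,V*n_b\ra$. Jensen's inequality and the limit $T\to\infty$ give (\ref{dec}).

Suitable states are obtained by a sliding localization, a device also used for polarons by Frank, Lieb, Seiringer and Thomas.\cite{flst} If $f$ is real and $\sum f_x^2=1$, then
\begin{equation}\label{ims}
\sum_z\la f_{x_i-z}\Phi,H_Nf_{x_i-z}\Phi\ra\le\la\Phi,H_N\Phi\ra+\la f,\eps f\ra\|\Phi\|^2 .
\end{equation}
In fact only the hopping of the vibron $i$ is changed, $t_m$ being multiplied by $\sum_zf_zf_{z+m}\le1$.

Take $i=1$, let $f$ have finite support, and let $\Phi$ be a normalized, finitely supported state of the group $a$ with energy close to $E_{N_a}$. Translate the $z$-th piece by $-z$ and form the mixture of the pieces. Its density is $n_a=\sum_if^2*\pi_{a,i}$, where $\pi_{a,i}$ is the distribution of $x_i-x_1$ in $\Phi$. We insert these states in (\ref{dec}). The inequality so obtained extends by continuity to every normalized $f$.

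For groups consisting of one vibron it reads
\begin{equation}\label{har}
E_N-NE_1\le N\la f,\eps f\ra+\tfrac12N(N-1)\la f^2,V*f^2\ra .
\end{equation}
For two arbitrary groups, suppose that $V*f^2\le0$ at every site. Then all the terms of $\la n_1,V*n_2\ra$ are nonpositive, and we may keep only the one which involves the first vibron of each group:
\begin{equation}\label{two}
E_{N+N'}-E_N-E_{N'}\le2\la f,\eps f\ra+\la f^2,V*f^2\ra .
\end{equation}

Let $G_0>0$ and $f_x=\sqrt{\tanh a}\;e^{-a|x|}$ with $0<a\le1$. Using (\ref{disp}) we find
\[
\la f,\eps f\ra\le D\Big(1-\frac1{\cosh a}\Big)\le\frac{Da^2}2,\qquad V*f^2\le-(G_0-\kappa a)f^2,
\]
and $\sum f_x^4=\frac12(\tanh a+\tanh^3a)\ge a/2$. For $a=\min\{1,G_0/(4D+2\kappa)\}$ the sign condition holds, and the right side of (\ref{two}) is at most $Da^2-(G_0-\kappa a)a/2\le-aG_0/4$. \emph{Hence, if $\kappa>U$, then for all $N,N'\ge1$, all $r<1$ and all $c>0$,}
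\begin{equation}\label{gap}
E_{N+N'}\le E_N+E_{N'}-\Delta,\qquad\Delta=\frac{G_0}4\min\Big\{1,\frac{G_0}{4D+2\kappa}\Big\}.
\end{equation}

The usual soliton profile gives a bound on the total binding energy. Put $f_x^2=\int_x^{x+1}F^2dy$, with $F=\sqrt{\rho/2}\,/\cosh\rho y$. One has $\int F'^2=\rho^2/3$, $\int F^4=\rho/3$ and $\int((F^2)')^2=4\rho^3/15$. By the triangle inequality $\sum(f_{x+1}-f_x)^2\le\int F'^2$, so that $\la f,\eps f\ra\le D\rho^2/6$. Poincar\'e's inequality in each cell gives
\[
\la f^2,V*f^2\ra=-G_0\sum f_x^4+\frac\kappa4\sum(f_{x+1}^2-f_x^2)^2\le-\frac{G_0\rho}3+\Big(\frac{G_0}{\pi^2}+\frac\kappa4\Big)\frac{4\rho^3}{15}.
\]
With $\rho=(N-1)G_0/2D$ the inequality (\ref{har}) yields
\begin{equation}\label{sech}
NE_1-E_N\ge\frac{G_0^2N(N-1)^2}{24D}\Big[1-\frac{\rho^2}{2}\Big(1+\frac\kappa{G_0}\Big)\Big].
\end{equation}

Next we show that (\ref{gap}) implies localization, along the lines known for ionization thresholds.\cite{gri} Let $N\ge2$, $\ell=\max_{i,j}|x_i-x_j|$ and $\theta>0$. We claim that for large $\ell_0$
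\[
H':=H_N+\Delta\,1_{\ell\le\ell_0}\ge E_N+\Delta-\theta .
\]
Apply (\ref{ims}) to all the coordinates, with $f$ supported in $[-n,n]$ and $N\la f,\eps f\ra\le\theta/2$. On a box contained in $\{\ell\le\ell_0\}$ we have $H'\ge E_N+\Delta$. On any other box the vibrons form two fixed groups, at a distance of at least $d=\ell_0/N-4n$. There
\[
|S_{cross}|\le TN^2\int\sup_{|x|\ge d}|W(x,\tau)|\,d\tau .
\]
The integral tends to zero as $d\to\infty$, by the Riemann-Lebesgue lemma and dominated convergence. By (\ref{fk}) and (\ref{gap}) the energy on such a box is at least $E_N+\Delta-\theta/2$ for large $\ell_0$, and the claim follows.

Let $\Pi_E$ be the spectral projection of $H_N$ on the energies up to $E<E_N+\Delta-\theta$. Integrating the derivative of $e^{-sH'}e^{sH_N}\Pi_E$ we get
\[
\Pi_E=\Delta\int_0^\infty e^{-sH'}\,1_{\ell\le\ell_0}\,e^{sH_N}\Pi_E\,ds .
\]
Conjugation by $e^{\beta\min(\ell,\ell_1)}$ changes $H'$ by an operator of norm at most $N\sum t_m(e^{\beta|m|}-1)$. This tends to zero with $\beta$, uniformly in $\ell_1$. Thus $e^{\beta\ell}\Pi_E$ is bounded for small $\beta$, and the range of $\Pi_E$ is invariant under the motion. \emph{Hence, if $\kappa>U$ and $E<E_N+\Delta$, there are $C,\beta>0$ such that every normalized state in the range of $\Pi_E$ satisfies, at all times and for all $n$,}
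\begin{equation}\label{loc}
\operatorname{Prob}\big(\max_{i,j}|x_i-x_j|>n\big)\le Ce^{-2\beta n}.
\end{equation}

We turn to the moving soliton and to its frequency. We put $\kappa=\eta\kappa_0$, $U=\eta U_0$ and let $\eta\to0$, keeping fixed $N$, $r$, $t$, $c$ and the carrier wave number $k$. The constants $C$ do not depend on $\eta$, and $L=\log(1/\eta)$. We work in the wave number representation at $P=Nk$, and $|p-k|$ means the distance on the circle. The binding energy will be of order $\eta^2$, while the self-energy is of order $\eta$. The calculation must therefore reach the fourth order in $g$, although the phonons have no gap.

We call $k$ \emph{admissible} if, for some $0<\alpha<1$,
\begin{equation}\label{adm}
\sum_i[\eps(p_i)-\eps(k)]+\nu(q)\ge\alpha\Big(\sum_i|p_i-k|^2+\nu(q)\Big)
\end{equation}
whenever $\sum p_i+q=Nk$ mod $2\pi$. This says that free vibrons of wave number $k$ cannot lower their energy by scattering or by emitting sound. The condition passes to smaller $N$. For $N\ge2$ it implies $\eps''(k)>0$ and $|v|<c$, where $v=\eps'(k)$.

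For every $N$, $r$, $t$ and $c$, all sufficiently small $k$ are admissible. Indeed, in a fixed small neighbourhood of $p=0$, $q=0$, the constraint holds on the real line. There the left side of (\ref{adm}) equals $\sum[\eps(p_i)-\eps(k)-v(p_i-k)]+\nu(q)-vq$, with $\eps''\ge D/2$ and $v$ small. Outside this neighbourhood $\sum\eps(p_i)+\nu(q)$ has a positive lower bound, while $N\eps(k)$ is small.

Let $k$ be admissible, and put $H_0=\sum[\eps(p_i)-\eps(k)]+H_f$ and $h=H_0+\eta^2$. Since $\nu$ is subadditive, (\ref{adm}) gives for any number of phonons
\begin{equation}\label{coer}
H_0\ge\alpha\Big(\sum_i|p_i-k|^2+H_f\Big).
\end{equation}
For every weight $u(q)>0$ one has $\|A\psi\|^2\le N^2\big(\int_qg^2/u\big)\int_qu\|a_q\psi\|^2$, and $g^2\le C\eta\nu$. We take first $u=\nu$. We then take $u=\nu(\nu+\eta^2)$, for which $\int_q u\,a_q^\dagger a_q\le H_f^2+\eta^2H_f\le Ch^2$. For the operator $Y=h^{-1}A^\dagger$ this gives
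\begin{equation}\label{Y}
\|h^{1/2}Y\|^2\le C\eta,\qquad\|Y\|^2\le C\eta L .
\end{equation}
In particular $1+Y$ maps the form domain of $h$ onto itself. Following Lampart and Schmidt\cite{ls} we complete the square. For $\|\psi\|=1$ and $\varphi=(1+Y)\psi$,
\begin{equation}\label{sq}
\la\psi,H_N\psi\ra-N\eps(k)+\eta^2=\la\varphi,h\varphi\ra+\la\psi,(U\hat\delta-\Theta)\psi\ra,\qquad\Theta=Ah^{-1}A^\dagger .
\end{equation}

Normal ordering splits $\Theta$ into three parts. Let $h_i(q)\ge\alpha\nu(q)+\eta^2$ be the value of $h$ after the vibron $i$ has emitted a phonon $q$.

In the first part the emitter absorbs the phonon again. This is multiplication by $\sum_i\int_qg^2/h_i(q)$. Put
\[
d(q)=\nu(q)+\eps(k-q)-\eps(k)\ge\alpha\nu(q),\qquad d_\eta=d+\eta^2,\qquad e_2=\int_q\frac{g^2}{d_\eta}.
\]
Then $h_i=d_\eta+H_0+y_i$, where by Taylor's formula
\[
y_i=[\eps'(k-q)-\eps'(k)]\sin(p_i-k)+O(\nu|p_i-k|^2)=O(\nu|p_i-k|).
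\]
From the identity
\[
\frac1{h_i}=\frac1{d_\eta}-\frac{H_0}{h_id_\eta}-\frac{y_i}{d_\eta^2}+\frac{y_i(H_0+y_i)}{h_id_\eta^2}
\]
and (\ref{coer}) we get $\int_qg^2/h_i=e_2+e'\sin(p_i-k)+O(\eta LH_0)$, with a number $e'=O(\eta)$. If $q_l$ are the phonons present, conservation of the wave number gives
\[
\Big|\sum_i\sin(p_i-k)\Big|\le\Big|\sin\sum_lq_l\Big|+C\sum_i|p_i-k|^2\le CH_0 .
\]
So the first part is $Ne_2+O(\eta Lh)$.

In the second part, $X$, the phonon is absorbed by another vibron. For each pair $i<j$ the wave number $q$ is transferred from $i$ to $j$ with the kernel
\begin{equation}\label{ker}
0\le g(q)^2\Big(\frac1{h_i(q)}+\frac1{h_j(-q)}\Big)\le C\eta .
\end{equation}
The projection $\delta_{x_ix_j}$ is the same operation with the kernel $1$.

In the third part the absorbed phonon was already present. The intermediate state contains both phonons. By the Schwarz inequality and Schur's test the expectation is at most
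\[
C\int_q\int_{q'}\frac{g(q)g(q')\,\|a_q\psi\|\,\|a_{q'}\psi\|}{\nu(q)+\nu(q')+\eta^2}\le C\eta L\int_q\nu\|a_q\psi\|^2
\]
in modulus. Altogether $\Theta=Ne_2+X+R$, with $\pm R\le C\eta Lh$. With $I=U\hat\delta-X$ the equation (\ref{sq}) becomes
\begin{equation}\label{E}
\mathcal E(\psi):=\la\psi,H_N\psi\ra-N[\eps(k)-e_2]+\eta^2=\la\varphi,h\varphi\ra+\la\psi,I\psi\ra-\la\psi,R\psi\ra .
\end{equation}

To control $I$ we use the seminorm $[\chi]^2=\sum_{i<j}\big\|\delta_{x_ix_j}|\chi|\big\|^2$, the modulus being taken in the wave number representation. By (\ref{ker}), $|\la\chi,I\chi'\ra|\le C\eta[\chi][\chi']$. The Schwarz inequality in the transferred wave number and (\ref{coer}) give, for all $b>0$,
\begin{equation}\label{semi}
[\chi]\le C\|\chi\|,\qquad[\chi]^2\le Cb^{-1}\la\chi,(H_0+b^2)\chi\ra .
\end{equation}
Suppose that at each point of the support of $\chi$ at most one $p_i$ is farther than $Cb$ from $k$. Then the transfer is confined to a set of measure $O(b)$, and
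\begin{equation}\label{semi2}
[\chi]^2\le Cb\|\chi\|^2 .
\end{equation}

Insert $\psi=\varphi-Y\psi$ in the last two terms of (\ref{E}). Use (\ref{Y}), and (\ref{semi}) with $b$ a large multiple of $\eta$. The result is
\[
|\mathcal E(\psi)-\la\varphi,h\varphi\ra|\le\tfrac12\la\varphi,h\varphi\ra+C\eta^2L .
\]
There are states with $\la\varphi,h\varphi\ra\le C\eta^2$. In looking for the infimum we may therefore assume
\begin{equation}\label{slow}
\la\varphi,h\varphi\ra\le\eta^2L^2 .
\end{equation}
The errors below are uniform on such states. We now fix $b=\eta^{3/4}$, and denote by $\varphi'$ the restriction of $\varphi$ to the set $\{h\le b^2\}$. On this set $|p_i-k|\le Cb$ and $H_f\le Cb^2$. From (\ref{Y}) and (\ref{semi})--(\ref{slow}) we obtain
\[
\|\psi-\varphi'\|\le C\eta^{1/4}L,\qquad[\varphi']\le C\eta^{1/2}L,
\]
\[
[\psi-\varphi']\le[\varphi-\varphi']+[Y\varphi']+C\|Y\|\,\|\psi-\varphi'\|\le C\eta^{5/8}L .
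\]
Consequently $\la\psi,I\psi\ra=\la\varphi',I\varphi'\ra+O(\eta^{17/8}L^2)$.

Between two points of $\{h\le b^2\}$ the transfer satisfies $|q|\le Cb$. There
\[
h_i(q)=c|q|-vq+O(b^2),\qquad g^2=\tfrac12\kappa c|q|\,(1+O(b^2)).
\]
The kernel (\ref{ker}) is thus
\[
\frac\kappa2\Big(\frac c{c-v}+\frac c{c+v}\Big)+O\big(\eta\min\{1,b^2/|q|\}\big).
\]
By Schur's test the error has norm $O(\eta b^2L)=o(\eta^2)$. We arrive at
\begin{equation}\label{G}
\la\psi,I\psi\ra=-G(k)\la\varphi',\hat\delta\varphi'\ra+o(\eta^2),\qquad G(k)=\frac{\kappa}{1-v^2/c^2}-U .
\end{equation}

It remains to show that $R$ only adds to the self-energy. Let $\sigma=\eta^{1/8}$, and let $A_>$ be the part of $A$ with $|q|>\sigma$. Then $\|(A-A_>)h^{-1/2}\|^2\le C\eta\sigma$. For $\zeta=h^{-1}A_>^\dagger\varphi'$ we have
\[
\psi+\zeta=\varphi-Y(\psi-\varphi')-(Y\varphi'-\zeta).
\]
Hence $\|h^{1/2}(\psi+\zeta)\|\le C\sqrt{\eta\sigma}$, while $\|h^{1/2}\zeta\|\le C\sqrt\eta$. It follows that
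\[
\la\psi,R\psi\ra=\la\zeta,(\Theta-Ne_2-X)\zeta\ra+O(\eta^2L\sqrt\sigma).
\]
Since $\|\zeta\|^2\le C\eta L$, the term with $X$ is $O(\eta^2Lb)$ by (\ref{semi2}). Replacing $\Theta$ by $A_>h^{-1}A_>^\dagger$, and $e_2$ by $e_2^>=\int_{|q|>\sigma}g^2/d$, changes them by $O(\eta\sqrt\sigma)$ in norm. Therefore
\[
\la\psi,R\psi\ra=\la\varphi',A_>h^{-1}\big(A_>h^{-1}A_>^\dagger-Ne_2^>\big)h^{-1}A_>^\dagger\varphi'\ra+o(\eta^2).
\]

The state $\varphi'$ contains no phonon with $|q|>\sigma$. So the phonons created in this expression must be absorbed again, and all the denominators are at least $\sigma/C$. Suppose that one phonon is absorbed by a vibron other than its emitter. The emitter must return to within $Cb$ of $k$, which confines the wave number of that phonon to a set of measure $O(b)$. Such terms are $O(\eta^2b\sigma^{-3})=o(\eta^2)$.

In the remaining terms a phonon $q$ belongs to a vibron $i$, and a phonon $q'$ to a vibron $j$. These terms are multiplication operators. We evaluate their denominators with all the initial wave numbers equal to $k$, with no other phonons and without the shift $\eta^2$. The error is $O(\eta^2b\sigma^{-4})=o(\eta^2)$. Adding the two orders of absorption and the subtracted term we get
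\[
\|\varphi'\|^2\sum_{i,j}\int_{|q|>\sigma}\int_{|q'|>\sigma}g(q)^2g(q')^2\Big(\frac1{d^2d_{ij}}+\frac1{dd'd_{ij}}-\frac1{d^2d'}\Big).
\]
Here $d=d(q)$, $d'=d(q')$, and
\[
d_{ij}=d+d'\quad(i\ne j),\qquad d_{ii}=\nu(q)+\nu(q')+\eps(k-q-q')-\eps(k).
\]
For $i\ne j$ the bracket vanishes identically. For $i=j$ the integral is a number $e_4$ which does not depend on $N$. It is $O(\eta^2L)$, because $d_{ii}\ge\alpha(\nu(q)+\nu(q'))$. Thus $\la\psi,R\psi\ra=Ne_4+o(\eta^2)$, and (\ref{E}) and (\ref{G}) give
\begin{equation}\label{red}
\la\psi,H_N\psi\ra=N[\eps(k)-e_2-e_4]+\la\varphi,H_0\varphi\ra-G(k)\la\varphi',\hat\delta\varphi'\ra+o(\eta^2).
\end{equation}

The problem is now reduced to the one solved by McGuire.\cite{mcg} With the centre of mass removed, the operator
\[
-\frac{\eps''}2\sum_i\partial_i^2-G\sum_{i<j}\delta(x_i-x_j)
\]
on the line has for $G>0$ the ground state $\exp(-\frac{G}{2\eps''}\sum_{i<j}|x_i-x_j|)$, with energy $-G^2N(N^2-1)/24\eps''$. For $G\le0$ the bottom of its spectrum is zero.

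For the lower bound we use $\la\varphi,H_0\varphi\ra\ge\la\varphi',H_0\varphi'\ra$. On $\{h\le b^2\}$ the relation $\sum(p_i-k)=-\sum q_l$ holds on the real line, so that
\[
H_0=\frac{\eps''(k)}2\sum_i(p_i-k)^2+\sum_l[\nu(q_l)-vq_l]+O(b^3).
\]
The phonon sum is nonnegative, and $b^3=o(\eta^2)$. At fixed $q_l$, the function $\varphi'$ of the variables $p_i-k$ is a continuum wave function with fixed total momentum. On its support $\hat\delta$ has the same kernel as the continuum contact interaction. McGuire's energy is therefore a lower bound for the two $\varphi$-dependent terms of (\ref{red}), up to $o(\eta^2)$.

For the upper bound choose a symmetric function $\Phi$ of the relative coordinates, with compactly supported Fourier transform, which nearly minimizes McGuire's problem with the coupling $G/\eta$. Such functions are dense in the form domain, and $\Phi$ does not depend on $\eta$. Let $\varphi$ be proportional to $\hat\Phi((p-k)/\eta)$ times the phonon vacuum, and let $\psi=(1+Y)^{-1}\varphi$. Then (\ref{slow}) holds and $\varphi=\varphi'$. So the lower bound is reached to within an arbitrarily small multiple of $\eta^2$.

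For $N=1$ the equation (\ref{red}) gives $E_1(k)=\eps(k)-e_2-e_4+o(\eta^2)$. \emph{Hence, for every $N\ge2$, every $r<1$ and every admissible $k$,}
\begin{equation}\label{main}
E_N(Nk)=NE_1(k)-\frac{G_+(k)^2}{24\,\eps''(k)}\,N(N^2-1)+o(\eta^2),\qquad G_+=\max(G,0).
\end{equation}
The factor $(1-v^2/c^2)^{-1}$ in $G(k)$ is familiar from Davydov's semiclassical soliton.\cite{dav} It comes from the memory terms, and (\ref{main}) shows that it is exact at this order even for two quanta. At $k=0$ the formula shows that the condition $\kappa>U$ in (\ref{gap}) is necessary for a binding energy of order $\eta^2$. It also shows that at weak coupling the bound (\ref{sech}) misses the true value only by the factor $(N-1)/(N+1)$.

When $G(k)>0$ the moving soliton lies below all its dissociation thresholds. To see this, give two groups of $N_1$ and $N_2=N-N_1$ vibrons separate copies of the phonon field, and remove $U$ between them. The derivation of (\ref{red}) is unchanged, with $H_f$ the total phonon energy, except that $X$ and $\hat\delta$ contain only the pairs inside a group. We obtain the sum of two McGuire energies. Since $N^3-N_1^3-N_2^3=3NN_1N_2$,
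\[
\min_{P}\big[E_{N_1}(P)+E_{N_2}(Nk-P)\big]-E_N(Nk)=\frac{G(k)^2NN_1N_2}{8\,\eps''(k)}+o(\eta^2).
\]

The frequency of the mode is the energy needed to add one quantum of wave number $k$,
\[
\omega_N(k)=\tilde\Omega+E_N(Nk)-E_{N-1}((N-1)k).
\]
For a single dressed vibron it is $\omega_1(k)=\tilde\Omega+E_1(k)$. From (\ref{main}) we finally get
\begin{equation}\label{freq}
\omega_N(k)=\omega_1(k)-\frac{N(N-1)}{8\mu^2\Omega_0^4\,\eps''(k)}\Big[\frac{\lambda^2}{\mu K(1-v^2/c^2)}-\frac{3B}4\Big]_+^2+o(\eta^2).
\end{equation}
The range of the interaction enters the shift through
\[
v=\frac{t(1+r)(1-r)^2\sin k}{z^2},\qquad\eps''(k)=\frac{t(1+r)(1-r)^2(z\cos k-4r\sin^2k)}{z^3},
\]
where $z=1-2r\cos k+r^2$.

For a soliton at rest the shift is proportional to $(1-r)^2/(1+r)$, so a longer range weakens the binding. The error in (\ref{freq}) is not claimed to be uniform in $N$ or as $r\to1$. At finite coupling the binding can survive in this Van der Waals limit. Indeed, if $\kappa/2-U-2t>0$, the choice $f_x=\delta_{x0}$ in (\ref{two}) shows that (\ref{gap}) holds with $\Delta=\kappa/2-U-2t$ for all $r$.

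In the nearest neighbour case $r=0$, with $t<c$, every $|k|<\pi/N$ is admissible. Since $|\eps(p+q)-\eps(p)|\le(t/c)\nu(q)$, it is enough to check (\ref{adm}) at $q=0$. At a maximum of $\sum\cos p_i$ with $\sum p_i=Nk$, any two wave numbers are equal or have the sum $\pi$. The second case is excluded for $N=2$ by $|2k|<\pi$. For $N>2$ such a pair could be moved at no cost until the alternative fails with a third wave number. So all the $p_i$ equal $k+2\pi l/N$. The only maximum is at $l=0$, and it is nondegenerate, which gives (\ref{adm}). Therefore
\[
\omega_N(k)=\omega_1(k)-\frac{N(N-1)}{8t\cos k}\Big[\frac{\kappa}{1-(t/c)^2\sin^2k}-U\Big]_+^2+o(\eta^2)
\]
for every total wave number $Nk$ in the interior of the Brillouin zone.

\end{document}
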